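\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{note}[subsection]{Note}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\thh}[1]{\THH^{[#1]}}

\begin{document}

\title[A short calculation of higher $\THH$]{A short calculation of higher
topological Hochschild homology of rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dundas, Lindenstrauss and Richter
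that expresses higher topological Hochschild homology of a ring of integers,
with coefficients in a residue field, in terms of iterated Tor algebras.
The main step is a splitting of second order $\THH$. We obtain it from a
retraction supplied by a Postnikov section. No obstruction theory is needed,
and one argument covers both ramified and unramified primes.
\end{abstract}

\maketitle

\section{Introduction}

A commutative ring spectrum $R$ can be tensored with any space $X$. When $X$
is a manifold, $X\otimes R$ is the factorization homology of $R$ over $X$
\cite[Proposition 5.1]{AF}. The circle gives topological Hochschild homology,
tori give its iterates, and the $n$-sphere gives topological Hochschild
homology of order $n$. We are concerned with the version with coefficients,
\[ \thh{n}(A,k)=k\otimes_A(S^n\otimes A), \]
where $A\to k$ is a map of commutative rings and $A$ acts on $S^n\otimes A$
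through the basepoint. Here and below, rings are identified with their
Eilenberg-Mac\,Lane spectra.

For $n=1$, the calculations for $\F_p$ and $\Z$ are due to B\"okstedt
\cite{Bo}, and those for number rings to Lindenstrauss and Madsen \cite{LM};
see also Krause and Nikolaus \cite{KN}. A Tor spectral sequence leads from each
order to the next. For $\F_p$ with $p$ odd, degree arguments show that it
collapses up to order $2p+2$, but they go no further \cite{Ve,BLPRZ}. Basterra
and Mandell settled all orders for $\F_p$ in unpublished work, and Dundas,
Lindenstrauss and Richter \cite{DLR} determined $\thh{n}_*(A,k)$ for all $n$
when $A$ is a ring of integers and $k$ is a residue field. Later calculations
for $\Z/p^m$ \cite{BHLPRZ}, for topological Andr\'e-Quillen homology \cite{Bar}
and for tori \cite{Zha} take the results of \cite{DLR} as input. We are not
aware of a second proof for rings of integers, and the purpose of this paper
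is to give a simpler one.

\subsubsection*{Statement of results}
The answer involves the following algebras.

\begin{Def}
For a field $k$ and a variable $x$ of even degree $|x|\geq0$, put
\[ B^1_k(x)=k[x],\qquad B^{n+1}_k(x)=\Tor_*^{B^n_k(x)}(k,k). \]
The augmentation of $k[x]$ sends $x$ to zero, and each Tor algebra is graded
by total degree.
\end{Def}

The Koszul resolution shows that $B^2_k(x)$ is exterior on one generator of
degree $|x|+1$. We prove the two main theorems of \cite{DLR}. The isomorphisms
are isomorphisms of graded algebras, and they hold at all primes and for all
$n\geq1$.

\medskip\noindent{\bf Theorem~\ref{thm:Z}.}
{\it With $|x|=2p$ and $|y|=2p-2$, one has
$\thh{n}_*(\Z,\F_p)\cong B^n_{\F_p}(x)\otimes_{\F_p}B^{n+1}_{\F_p}(y)$.}

\medskip\noindent{\bf Theorem~\ref{thm:A}.}
{\it Suppose that $P$ is a nonzero prime of the ring of integers $A$ of a
number field, with residue field $\F_q$ of characteristic $p$. Then
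\[ \thh{n}_*(A^\wedge_P,\F_q)\cong
   B^n_{\F_q}(x_P)\otimes_{\F_q}B^{n+1}_{\F_q}(y_P), \]
where $(|x_P|,|y_P|)$ is $(2,0)$ if $P$ is ramified over $\Z$, and is
$(2p,2p-2)$ if it is not.}

\medskip
Like \cite{DLR}, we start from a cofiber sequence of augmented commutative
$k$-algebras
\[ \Lambda(z)\xrightarrow{\ f\ }F\xrightarrow{\ g\ }\thh{2}(A,k), \]
in which $\Lambda(z)$ is the first nontrivial Postnikov section of $\THH(A,k)$
and $F$ has the homotopy of an exterior algebra. The difficulty is to show that
$f$ is null. In \cite[3.2--3.5]{DLR} this is done by studying all maps between
two square zero extensions, using derived indecomposables and a cotriple
resolution. The new point here is to look at $g$ instead. A Postnikov section
of $\thh{2}(A,k)$ provides a left inverse of $g$, and since $gf$ is null, so
is $f$. This also works at ramified primes, where the general statement about
maps between square zero extensions can fail (Note~\ref{note:ram}).

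Two further steps become shorter. We pass to higher orders with the minimal
resolutions of Cartan and Tate \cite{Ca,Ta}. They replace the multisimplicial
models of \cite[3.6--3.8]{DLR} and the explicit multiplicative maps on bar
complexes of \cite[\S2]{BLPRZ}. For $n=1$ we follow \cite{LM,DLR} in using
Brun's spectral sequence, but we detect ramification by the derivation
$a\mapsto a-a^q$, which avoids the theory of the different.

No result of \cite{DLR} is assumed. The only calculation of $\THH$ that we
need to quote is B\"okstedt periodicity for finite fields.

\section{Maps to square zero extensions}

Fix a field $k$, and let $\calC$ be the $\infty$-category of connective
augmented $E_\infty$-algebras over $k$. Unmarked tensor products of
$k$-modules are over $k$. We use the following standard facts
\cite[\S\S3.1.3, 3.2.4, 7.1.2, 7.1.3]{HA}.

\begin{enumerate}[(a)]
\item The algebra $k$ is a zero object of $\calC$, and pushouts are relative
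tensor products. So the coproduct is $\otimes$, the cofiber of $R\to S$ is
$S\otimes_Rk$, and the suspension is $\Sigma R=k\otimes_Rk$. The symbol
$\Sigma$ always denotes this suspension, never a shift of modules. It
preserves coproducts.
\item For a connective $k$-module $V$, maps in $\calC$ from
$\Sym(V)=\bigoplus_{r\geq0}(V^{\otimes r})_{h\mathfrak S_r}$ to $R$ correspond
to module maps from $V$ to the augmentation ideal of $R$.
\item For $d\geq1$, the Postnikov section $R\to\tau_{<d}R$ is a map in
$\calC$. It is universal among maps from $R$ to algebras with no homotopy in
degrees $\geq d$.
\item The functor from chain complexes to $k$-module spectra is symmetric
monoidal. Hence a nonnegatively graded augmented commutative dg algebra
defines an object of $\calC$.
\end{enumerate}
We regard graded vector spaces and graded algebras as having zero
differential. In particular, the square zero extension
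$\Lambda(e)=k\oplus ke$ is an object of $\calC$.

The next proposition says that every class in a stable range is detected in
such an extension. Its proof is the free algebra argument of
\cite[Proposition 2.1]{DLR}, applied to a range of degrees. That argument was
used there to show that an exterior algebra has a unique realization, a fact
credited to Mandell for $k=\F_p$.

\begin{prop}\label{prop:detect}
Let $R\in\calC$ have augmentation ideal $I$, and suppose that $\pi_iI=0$ for
$i<a$, where $a\geq1$. If $v\in\pi_jI$ is nonzero and $j<2a$, then there is a
map $R\to\Lambda(e)$ in $\calC$, with $|e|=j$, that sends $v$ to $e$.
\end{prop}

\begin{proof}
Let $V=\bigoplus_{i<2a}\pi_iI$. Representing a basis of $V$ gives a module map
$V\to I$, and hence an algebra map $\Sym(V)\to R$. The summands of $\Sym(V)$
with $r\geq2$ have no homotopy below degree $2a$, so this map induces an
equivalence $\tau_{<2a}\Sym(V)\simeq\tau_{<2a}R$.

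Choose a graded linear map $V\to ke$ that sends $v$ to $e$. It extends to
$\Sym(V)\to\Lambda(e)$, and the extension factors through $\tau_{<2a}\Sym(V)$
because $j<2a$. The required map is
\[ R\longrightarrow\tau_{<2a}R\simeq\tau_{<2a}\Sym(V)
   \longrightarrow\Lambda(e).\qedhere \]
\end{proof}

\section{The calculation for the integers}

This section is devoted to the following theorem. We carry out the argument
in enough generality for it to apply to number rings without change.

\begin{theo}\label{thm:Z}
For every prime $p$ and every $n\geq1$ there is an isomorphism of graded
$\F_p$-algebras
\[ \thh{n}_*(\Z,\F_p)\cong B^n_{\F_p}(x)\otimes B^{n+1}_{\F_p}(y),
   \qquad |x|=2p,\quad |y|=2p-2. \]
\end{theo}

Given a map from a commutative ring $A$ to $k$, the functor
$X\mapsto k\otimes_A(X\otimes A)$ from pointed spaces to $\calC$ preserves
pushouts and sends a point to $k$. It therefore commutes with suspension, which
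gives Veen's iterative description \cite{Ve}:
\begin{equation}\label{eq:iterate}
\thh{n}(A,k)\simeq\Sigma^{n-1}\THH(A,k).
\end{equation}

For $T\in\calC$ and a connective $T$-module $M$, we use the strongly
convergent spectral sequence
\begin{equation}\label{eq:tor}
E^2_{s,t}=\Tor_{s,t}^{\pi_*T}(\pi_*M,k)\Longrightarrow\pi_{s+t}(M\otimes_Tk)
\end{equation}
of \cite[IV.4.1]{EKMM}. It is natural in $M$, and $d^r$ has bidegree
$(-r,r-1)$.

\begin{prop}\label{prop:split}
Let $m\geq1$, and let $T\in\calC$ have homotopy algebra
$\pi_*T\cong k[x]\otimes\Lambda(z)$, with $|x|=2m$ and $|z|=2m-1$. Then there
is an equivalence in $\calC$
\[ \Sigma T\simeq\Lambda(e)\otimes\Sigma\Lambda(z),\qquad |e|=2m+1. \]
\end{prop}

\begin{proof}
Write $G=\pi_*T$, and let $J$ be its augmentation ideal.
Proposition~\ref{prop:detect}, with $a=j=2m-1$, gives a map $T\to\Lambda(z)$
which on homotopy is the projection $G\to G/(x)$. Extend it to a cofiber
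sequence in $\calC$,
\[ T\longrightarrow\Lambda(z)\xrightarrow{\ f\ }F\xrightarrow{\ g\ }\Sigma T. \]
Here $F=\Lambda(z)\otimes_Tk$, and $g\colon F\to k\otimes_Tk$ is induced by the
augmentation of $\Lambda(z)$.

We compare the spectral sequences \eqref{eq:tor} for $F$ and $\Sigma T$. Since
$x$ is not a zero divisor, the $E^2$-term for $F$ consists of $k$ in bidegree
$(0,0)$ and the line $\Tor_1^G(G/(x),k)=(x)/xJ$ in bidegree $(1,2m)$. Thus
\[ \pi_*F=k\oplus kb,\qquad |b|=2m+1. \]
On $\Tor_1$, the map $g$ induces the natural map $(x)/xJ\to J/J^2$. So $g(b)$
is represented by the class $[x]\in J/J^2$, which is nonzero.

The ideal $J$ begins in degree $2m-1$. By the reduced bar complex, column $s$
of the spectral sequence for $\Sigma T$ therefore vanishes below total degree
$2ms$. Column $0$ is just $k$, so the augmentation ideal of $\Sigma T$ has no
homotopy below degree $2m$. Moreover, no differential hits $[x]$: its source
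would lie in a column $s\geq3$ and in total degree $2m+2<6m$. Hence
$g(b)\neq0$.

As $2m+1<4m$, we can apply Proposition~\ref{prop:detect} to $\Sigma T$ with
$a=2m$ and $v=g(b)$. We get a map $\rho\colon\Sigma T\to\Lambda(e)$ with
$\rho g(b)=e$, so $\rho g\colon F\to\Lambda(e)$ is an equivalence. But $gf$ is
null, being the composite of consecutive maps in a cofiber sequence. Hence
$(\rho g)f$ is null, and so is $f$. Since $\Sigma T$ is the cofiber of $f$, we
conclude that
\[ \Sigma T\simeq F\otimes\bigl(k\otimes_{\Lambda(z)}k\bigr)
   \simeq\Lambda(e)\otimes\Sigma\Lambda(z).\qedhere \]
\end{proof}

What remains is classical algebra \cite{Ca,Ta}, and we include the proof.
Assume from now on that $k$ has characteristic $p>0$. Call a graded algebra
\emph{elementary} if it is a tensor product, possibly infinite, of algebras
$\Lambda(u)$ with $|u|>0$ odd and $k[w]/(w^p)$ with $|w|>0$ even. The divided
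power algebra $\Gamma(t)$ on a class of positive even degree has basis
$\gamma_0=1,\gamma_1=t,\gamma_2,\dots$ and product
$\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$. It is elementary, because
$\Gamma(t)\cong\bigotimes_{i\geq0}k[\gamma_{p^i}]/(\gamma_{p^i}^p)$.

\begin{lemma}\label{lem:tate}
If $G$ is elementary, then so is $\Tor_*^G(k,k)$, and
$\Sigma G\simeq\Tor_*^G(k,k)$ in $\calC$.
\end{lemma}

\begin{proof}
For the two kinds of factor, define a commutative dg $G$-algebra $K$ by
\begin{align*}
G&=\Lambda(u): & K&=G\otimes\Gamma(t),
  & d\gamma_i&=u\gamma_{i-1};\\
G&=k[w]/(w^p): & K&=G\otimes\Lambda(u)\otimes\Gamma(t),
  & du&=w,\quad d\gamma_i=w^{p-1}u\gamma_{i-1}.
\end{align*}
In the first line $|t|=|u|+1$. In the second, $|u|=|w|+1$ and $|t|=p|w|+2$.
Pascal's identity gives the Leibniz rule. As a complex, $K$ is the periodic
free resolution of $k$ over $G$: its maps are multiplication by $u$ in the
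first case, and alternately by $w$ and $w^{p-1}$ in the second. For general
$G$, let $K$ be the tensor product of these algebras over the factors of $G$.
By the K\"unneth theorem and passage to a filtered colimit, $K$ is again a free
resolution of $k$.

All the differentials vanish modulo the augmentation ideal of $G$. So the
ordinary tensor product $k\otimes_GK$ has zero differential, and it is the
algebra $\Tor_*^G(k,k)$. It is a tensor product of exterior and divided power
algebras, hence elementary. Finally, $K\to k$ is an equivalence of
$G$-algebras, so $\Sigma G$ is the pushout of $k\leftarrow G\to K$ in $\calC$.
The canonical map from this pushout to the ordinary tensor product
$k\otimes_GK$ is an equivalence, because $K$ is a free resolution.
\end{proof}

\begin{cor}\label{cor:all}
Let $T$ be as in Proposition~\ref{prop:split}, and let $|y|=2m-2$. For all
$n\geq1$ there is an isomorphism of graded $k$-algebras
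\[ \pi_*\Sigma^{n-1}T\cong B^n_k(x)\otimes B^{n+1}_k(y). \]
\end{cor}

\begin{proof}
We have $B^2_k(y)=\Lambda(z)$ and $B^2_k(x)=\Lambda(e)$. The case $n=1$ is
thus the hypothesis on $T$. Both algebras are elementary, so induction with
Lemma~\ref{lem:tate} gives $\Sigma B^j_k(x)\simeq B^{j+1}_k(x)$ for $j\geq2$,
and likewise for $y$. For $n\geq2$, Proposition~\ref{prop:split} now yields
equivalences in $\calC$
\[ \Sigma^{n-1}T\simeq\Sigma^{n-2}B^2_k(x)\otimes\Sigma^{n-1}B^2_k(y)
   \simeq B^n_k(x)\otimes B^{n+1}_k(y).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
The algebra $T=\THH(\Z,\F_p)$ satisfies the hypothesis of
Proposition~\ref{prop:split} with $m=p$. This is B\"okstedt's calculation
\cite{Bo}, and it is also the case $A=\Z$ of Proposition~\ref{prop:one} below.
Combine \eqref{eq:iterate} with Corollary~\ref{cor:all}.
\end{proof}

\begin{remark}
The result of Basterra and Mandell (see \cite[Remark 3.9]{DLR}) follows in the
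same way. Since $\THH_*(\F_p)\cong\F_p[\mu]$ with $|\mu|=2$, the spectral
sequence \eqref{eq:tor} shows that $\Sigma\THH(\F_p)$ has the homotopy of an
exterior algebra on a class of degree $3$. Proposition~\ref{prop:detect}
identifies it with $B^2_{\F_p}(\mu)$, and Lemma~\ref{lem:tate} gives
$\thh{n}_*(\F_p)\cong B^n_{\F_p}(\mu)$ for all $n\geq1$.
\end{remark}

\section{The case of number rings}

By Corollary~\ref{cor:all}, only ordinary topological Hochschild homology is
left to calculate. In the next two statements, $A$ is any Dedekind domain and
$P$ is a nonzero prime ideal whose residue field $k=\F_q$ is finite of
characteristic $p$. Recall that $P$ is a projective $A$-module and that
$P/P^2$ has dimension one over $k$.

\begin{lemma}\label{lem:der}
The group $\THH_1(A,k)$ is nonzero if and only if $p\in P^2$.
\end{lemma}

\begin{proof}
In degree one, topological and ordinary Hochschild homology agree, so
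$\THH_1(A,k)\cong\Omega^1_{A/\Z}\otimes_Ak$. This is nonzero exactly when
there is a nonzero derivation $\delta\colon A\to k$.

Suppose that $p\notin P^2$, so that $P=P^2+pA$. Every derivation $\delta$ kills
$P^2$ and $pA$, and hence $P$. Since $a-a^q\in P$ for all $a\in A$, we get
$\delta(a)=\delta(a^q)=qa^{q-1}\delta(a)=0$.

Suppose that $p\in P^2$, and define $\delta\colon A\to P/P^2\cong k$ by
$\delta(a)=a-a^q$. This map is additive because $A/P^2$ has characteristic $p$.
It is a derivation because
\[ ab-a^qb^q=a(b-b^q)+b^q(a-a^q) \]
and $b^q\equiv b$ modulo $P$. It is nonzero because its restriction to $P$ is
the projection onto $P/P^2$.
\end{proof}

We now need two results from the literature. The first is B\"okstedt
periodicity: $\THH_*(k)\cong k[\mu]$ with $|\mu|=2$ (see \cite{Bo} and
\cite[Proposition 2.1]{KN}). The second is Brun's multiplicative first quadrant
spectral sequence for a map $A\to k$ of commutative rings,
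\begin{equation}\label{eq:brun}
E^2_{s,t}=\THH_s\bigl(k,\Tor_t^A(k,k)\bigr)\Longrightarrow\THH_{s+t}(A,k);
\end{equation}
see \cite[Theorem 6.2.10]{Br}, \cite[Theorem 3.3]{LM} and
\cite[Theorem 1.1]{Ho}. It comes from the equivalence
$\THH(A,k)\simeq\THH(k,k\otimes^L_Ak)$ and the Postnikov filtration of the
algebra $k\otimes^L_Ak$. The following argument is that of
\cite[Proposition 4.2]{DLR}, with Lemma~\ref{lem:der} determining the
differential.

\begin{prop}\label{prop:one}
Put $m=1$ if $p\in P^2$, and $m=p$ otherwise. Then
\[ \THH_*(A,k)\cong k[x]\otimes\Lambda(z),\qquad |x|=2m,\quad |z|=2m-1, \]
as graded $k$-algebras.
\end{prop}

\begin{proof}
The resolution $0\to P\to A\to k\to0$ shows that $\Tor_*^A(k,k)=\Lambda(\tau)$,
where $\tau$ spans $\Tor_1^A(k,k)=P/P^2$. The two actions of $k$ on this group
agree. Hence \eqref{eq:brun} has
\[ E^2=k[\mu]\otimes\Lambda(\tau),\qquad
   \mu\in E^2_{2,0},\quad\tau\in E^2_{0,1}. \]
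There are two rows, so only $d^2$ can be nonzero. Write $d^2\mu=c\tau$ with
$c\in k$. Then $\THH_1(A,k)\cong k/ck$, and Lemma~\ref{lem:der} says that $c=0$
exactly when $p\in P^2$. Since $d^2(\mu^i)=ic\,\mu^{i-1}\tau$, in both cases
\[ E^\infty=k[\mu^m]\otimes\Lambda(\mu^{m-1}\tau). \]
Choose classes $x$ and $z$ representing $\mu^m$ and $\mu^{m-1}\tau$. The
square $z^2$ lies in the filtration of the rows $t\geq2$, so it vanishes, also
when $p=2$. We obtain an algebra map $k[x]\otimes\Lambda(z)\to\THH_*(A,k)$. It
is an isomorphism on associated graded algebras, hence an isomorphism.
\end{proof}

\begin{theo}\label{thm:A}
Suppose that $P$ is a nonzero prime of the ring of integers $A$ of a number
field, with residue field $\F_q$ of characteristic $p$. For every $n\geq1$
there is an isomorphism of graded $\F_q$-algebras
\[ \thh{n}_*(A^\wedge_P,\F_q)\cong
   B^n_{\F_q}(x_P)\otimes_{\F_q}B^{n+1}_{\F_q}(y_P), \]
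with the following degrees:
\begin{enumerate}[(i)]
\item if $P$ is ramified over $\Z$, then $(|x_P|,|y_P|)=(2,0)$;
\item if $P$ is unramified over $\Z$, then $(|x_P|,|y_P|)=(2p,2p-2)$.
\end{enumerate}
\end{theo}

\begin{proof}
The completion $A^\wedge_P$ is a discrete valuation ring with residue field
$\F_q$, and $p$ lies in the square of its maximal ideal exactly when $P$ is
ramified. By Proposition~\ref{prop:one}, the algebra $T=\THH(A^\wedge_P,\F_q)$
satisfies the hypothesis of Corollary~\ref{cor:all}, with $m=1$ in case (i) and
$m=p$ in case (ii). Now use \eqref{eq:iterate}.
\end{proof}

\begin{note}\label{note:ram}
In \cite[Lemma 3.2]{DLR}, every map between square zero extensions on
generators of distinct positive degrees $a$ and $b\leq2a$ is shown to be null.
For the map $f$ of Proposition~\ref{prop:split} we have $(a,b)=(2m-1,2m+1)$, so
that lemma applies only when $m\geq2$. (A separate route to the ramified case,
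through Hochschild homology, is sketched in \cite[Note 4.4]{DLR}.)

For $m=1$, the degrees alone do not force $f$ to be null. Take $k=\F_2$ and
$T=k[w]$ with $|w|=1$. The cofiber $F$ of $T\to\Lambda(w)$ again has homotopy
$k$ in degrees $0$ and $3$, so $F\simeq\Lambda(e)$ by
Proposition~\ref{prop:detect}. But $\pi_*\Sigma T$ has dimension two, whereas
$\pi_*(F\otimes\Sigma\Lambda(w))$ is infinite dimensional. So
$f\colon\Lambda(w)\to\Lambda(e)$ is not null. In this example the class in
degree two is a square. The proof of Proposition~\ref{prop:split} uses that $x$
is indecomposable, and for this reason it applies to ramified primes as well.
\end{note}

\begin{thebibliography}{BHLPRZ}

\bibitem[AF]{AF}
D.~Ayala, J.~Francis, \emph{Factorization homology of topological manifolds},
J. Topol. 8 (2015), 1045--1084.

\bibitem[Bar]{Bar}
C.~Barlasov, \emph{On topological Andr\'e-Quillen homology of
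Eilenberg-MacLane spectra}, arXiv:2603.18932.

\bibitem[BHLPRZ]{BHLPRZ}
I.~Bobkova, E.~H\"oning, A.~Lindenstrauss, K.~Poirier, B.~Richter,
I.~Zakharevich, \emph{Splittings and calculational techniques for higher THH},
Algebr. Geom. Topol. 19 (2019), 3711--3753.

\bibitem[BLPRZ]{BLPRZ}
I.~Bobkova, A.~Lindenstrauss, K.~Poirier, B.~Richter, I.~Zakharevich,
\emph{On the higher topological Hochschild homology of $\F_p$ and commutative
$\F_p$-group algebras}, Contemp. Math. 641 (2015), 97--122.

\bibitem[B\"o]{Bo}
M.~B\"okstedt, \emph{The topological Hochschild homology of $\Z$ and $\Z/p$},
preprint, Universit\"at Bielefeld.

\bibitem[Br]{Br}
M.~Brun, \emph{Topological Hochschild homology of $\Z/p^n$},
J. Pure Appl. Algebra 148 (2000), 29--76.

\bibitem[Ca]{Ca}
H.~Cartan, \emph{Alg\`ebres d'Eilenberg-MacLane et homotopie},
S\'eminaire Henri Cartan 7 (1954--55).

\bibitem[DLR]{DLR}
B.~I.~Dundas, A.~Lindenstrauss, B.~Richter, \emph{On higher topological
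Hochschild homology of rings of integers}, Math. Res. Lett. 25 (2018),
489--507. Numbering refers to the corrected version, arXiv:1502.02504.

\bibitem[EKMM]{EKMM}
A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell, J.~P.~May, \emph{Rings, modules, and
algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math.
Soc., 1997.

\bibitem[H\"o]{Ho}
E.~H\"oning, \emph{On the Brun spectral sequence for topological Hochschild
homology}, Algebr. Geom. Topol. 20 (2020), 817--863.

\bibitem[KN]{KN}
A.~Krause, T.~Nikolaus, \emph{B\"okstedt periodicity and quotients of DVRs},
Compos. Math. 158 (2022), 1683--1712; arXiv:1907.03477.

\bibitem[LM]{LM}
A.~Lindenstrauss, I.~Madsen, \emph{Topological Hochschild homology of number
rings}, Trans. Amer. Math. Soc. 352 (2000), 2179--2204.

\bibitem[Lu]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ta]{Ta}
J.~Tate, \emph{Homology of Noetherian rings and local rings},
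Illinois J. Math. 1 (1957), 14--27.

\bibitem[Ve]{Ve}
T.~Veen, \emph{Detecting periodic elements in higher topological Hochschild
homology}, Geom. Topol. 22 (2018), 693--756.

\bibitem[Zha]{Zha}
J.~Zha, \emph{Iterated topological Hochschild homology of $\F_p$ at odd
primes}, arXiv:2610.05137.

\end{thebibliography}

\end{document}
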